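\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Len}{\operatorname{Length}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Non-Round Embedded Ancient Curve Shortening Flows with Type I Curvature Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct closed embedded ancient solutions of the curve shortening flow in the plane whose curvature is bounded by $C(-t)^{-1/2}$ and which are not shrinking circles. The circle was known to be the only solution with this decay among convex solutions and, more generally, among solutions of finite entropy. Our examples show that this rigidity fails without such a hypothesis. They have infinite entropy, and their rescalings converge backward in time to spirals which are not self-shrinking. Their length is of order $\sqrt{-t}\log(-t)$. Further, we show that this order is the smallest possible: every non-round solution with the same curvature decay is at least that long. The construction rests on a potential for the rescaled normal velocity which solves a linear heat equation.
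\end{abstract}

\section{Introduction}

Ancient solutions of a geometric flow are those which exist for all sufficiently negative times. They model singularities, and theorems which classify them play the role of Liouville theorems. In this paper we consider closed embedded curves $\Gamma_t\subset\R^2$ which move by the curve shortening flow
\begin{equation}\label{csf}
\partial_t X=kN,\qquad -\infty<t<0,
\end{equation}
where $kN$ is the curvature vector. Such a family shrinks to a point, and we always take $t=0$ to be the time at which this happens. The simplest example is the circle of radius $\sqrt{-2t}$. Its curvature obeys the scale invariant bound
\begin{equation}\label{typeI}
\max_{\Gamma_t}|k|\leq \frac{K}{\sqrt{-t}}\qquad\text{for all } t<0 .
\end{equation}
We ask whether the circle is the only closed embedded ancient solution which satisfies \eqref{typeI} for some constant $K$.

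We show that it is not. We also determine the least possible order of growth, as $t\to-\infty$, of the length of a non-round solution satisfying \eqref{typeI}.

\subsection{Background and Motivation}

By the theorems of Gage and Hamilton \cite{GH} and Grayson \cite{Gr}, every closed embedded curve becomes convex under the flow and shrinks to a round point. The backward behaviour is well understood for convex curves. Daskalopoulos, Hamilton and Sesum \cite{DHS} proved that a closed convex ancient solution is a shrinking circle or an Angenent oval (see also \cite{BLT}). The curvature at the tips of the oval tends to a positive constant as $t\to-\infty$, so \eqref{typeI} singles out the circle among convex solutions. The corresponding characterization of the shrinking sphere in higher dimensions was obtained by Huisken and Sinestrari \cite{HS} for convex solutions, and by Haslhofer and Hershkovits \cite{HH} for noncollapsed ones.

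More recently, convexity has been replaced by a bound on the entropy of Colding and Minicozzi \cite{CM}. This is the supremum of the Gaussian weighted length over all centres and scales. Choi, Seo, Su and Zhao \cite{CSSZ} classified the embedded ancient solutions whose entropy is bounded in time, and showed in particular that the closed ones are convex. Our question is therefore equivalent to the following one: does \eqref{typeI} force a closed embedded ancient solution to have finite entropy? At a finite time singularity the entropy is controlled by the initial curve, and Huisken's monotonicity formula \cite{Hu} shows that Type I blow-ups are self-shrinking. At $t=-\infty$ there is no initial curve to supply this control.

Closed embedded ancient solutions which are not convex were constructed by Zhang, Olson, Khan and Angenent \cite{ZOKA} and by Charyyev \cite{Ch}. They are modelled on the Yin-Yang spiral, which rotates without changing its size, so they do not satisfy \eqref{typeI}. Solutions which rotate while they shrink appear in Halldorsson's classification of self-similar solutions \cite{Ha}. They include spirals which satisfy \eqref{typeI}, but these have infinite length and accumulate on a circle, so they are neither closed nor properly embedded.

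We join two of Halldorsson's spirals, one outside the shrinking circle and one inside it, which rotate in opposite directions. The scheme of gluing solitons at a very negative time and passing to a limit follows Angenent and You \cite{AY} and the articles \cite{ZOKA,Ch}. To keep the curvature under control at the scale $\sqrt{-t}$ we use a different tool, a combination of the tangent angle and the swept area which solves the heat equation. This function is known from Lagrangian mean curvature flow (see Neves \cite{Ne}), and a version of it was used for graphical curves by Sobnack and Topping \cite{ST}. On each of the two spirals it is an affine function of the squared distance to the origin, and we show that the flow nearly preserves these two relations.

\subsection{Statement of Results}

\begin{definition}\label{def}
A \emph{Type I ancient solution} with constant $K$ is a smooth family of closed embedded curves $\Gamma_t$, $t<0$, which solves \eqref{csf}, shrinks to a point at $t=0$, and satisfies \eqref{typeI}.
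\end{definition}

We begin with a restriction on any non-round example. The length of the shrinking circle is a multiple of $\sqrt{-t}$, and every other solution must exceed this by a logarithm.

\begin{theorem}\label{gap}
For every $K$ there is a $\delta>0$ with the following property. If a Type I ancient solution with constant $K$ is not a shrinking circle, then
\[
\liminf_{t\to-\infty}\frac{\Len(\Gamma_t)}{\sqrt{-t}\,\log(-t)}\geq\delta .
\]
\end{theorem}

Our main result is that non-round solutions exist, and that they attain this order of growth.

\begin{theorem}\label{main}
For every $\omega\geq1000$ there is a Type I ancient solution $\Gamma_t$ with the following properties as $t\to-\infty$.
\begin{enumerate}
\item[(i)] $\Len(\Gamma_t)=4\sqrt2\,\omega\sqrt{-t}\,\log(-t)+O(\sqrt{-t})$.
\item[(ii)] The largest and smallest distances from the origin to the rescaled curve $\Gamma_t/\sqrt{-t}$ tend to $2$ and $\frac12$. The entropy of $\Gamma_t$ tends to infinity.
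\item[(iii)] Parametrize $\Gamma_t/\sqrt{-t}$ by arclength from a point where one of these two distances is attained. Up to rotations and orientation, the resulting curves converge in $C^2_{loc}$ to an embedded spiral which is not a self-shrinker, and whose two ends accumulate on the circle of radius $\sqrt2$.
\end{enumerate}
In particular, $\Gamma_t$ is not a shrinking circle.
\end{theorem}

The coefficient in (i) is unchanged by rigid motions and parabolic dilations. Different values of $\omega$ thus give geometrically different solutions. We have not tried to optimize the number $1000$.

The paper is organized in the following way. Section \ref{rescaled} records the evolution equations of the rescaled flow and contains the proof of Theorem \ref{gap}. In section \ref{prelim} we describe the two spirals and join them into a closed curve. Section \ref{estimates} contains the main estimate, a curvature bound for the flow of this curve which does not depend on the starting time. In section \ref{geometric} we compute the length, pass to the limit and prove Theorem \ref{main}. The facts we need about the spirals are proved in section \ref{appendix}, and section \ref{conc} closes with two questions.

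\section{Type I Solutions and the Rescaled Flow}\label{rescaled}

In this section we fix notation and prove the lower bound for the length. We shall use the following known results.
\begin{enumerate}
\item[(A)] A smooth closed embedded curve stays embedded under \eqref{csf}, and stays convex once it is convex. The enclosed area decreases at the rate $2\pi$. The flow is smooth until the time $t_*$ at which this area vanishes. The curve then shrinks to a point, and $|k|\sqrt{2(t_*-t)}\to1$ uniformly (\cite{GH,Gr}).
\item[(B)] If $|k|\leq K$ on a time interval $[t_0-1,t_0]$, then each arclength derivative of $k$ at time $t_0$ is bounded in terms of $K$ and its order. These are the standard interior estimates (see \cite{EH}).
\item[(C)] A closed convex ancient solution satisfying \eqref{typeI} is a shrinking circle (\cite{DHS}).
\end{enumerate}

\subsection{Evolution Equations}

Put $\tau=-\log(-t)$ and $x=X/\sqrt{-t}$, and write $\gamma_\tau=\Gamma_t/\sqrt{-t}$. Then \eqref{csf} becomes
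\begin{equation}\label{rcsf}
x_\tau=x_{ss}+\tfrac12x ,
\end{equation}
where $s$ is arclength on $\gamma_\tau$. We identify $\R^2$ with $\mathbb{C}$ and orient closed embedded curves counterclockwise. Let $T=x_s$, $N=iT$ and $x_{ss}=\kappa N$. We set
\[
r=|x|,\qquad c=r^2-2,\qquad p=x\cdot T,\qquad q=x\cdot N,\qquad V=\kappa+\tfrac12q .
\]
Thus $V$ is the normal velocity in \eqref{rcsf}, and self-shrinkers are the curves with $V=0$. On a curve which avoids the origin, $\theta$ denotes a continuous choice of the polar angle. We have $p^2+q^2=r^2$ and
\begin{equation}\label{frenet}
p_s=1+\kappa q,\qquad q_s=-\kappa p,\qquad c_s=2p,\qquad \theta_s=-\frac{q}{r^2}.
\end{equation}
Consequently
\begin{equation}\label{css}
c_{ss}=p^2-c+2qV .
\end{equation}

Let $\D=\partial_\tau-\partial_s^2$. Under \eqref{rcsf} the length element satisfies $\partial_\tau\,ds=(\frac12-\kappa^2)\,ds$. Hence, for any function $g$ on the evolving curve,
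\begin{equation}\label{comm}
\D(g_s)=(\D g)_s+(\kappa^2-\tfrac12)g_s .
\end{equation}
The restriction to the curve of a function $\Phi(x,\tau)$ satisfies
\begin{equation}\label{ambient}
\D\Phi=\Phi_\tau+\tfrac12x\cdot\nabla\Phi-\nabla^2\Phi(T,T).
\end{equation}
Since $T_\tau=\kappa_sN$, we have $\D\kappa=(\kappa^2-\frac12)\kappa$ and $\D q=2\kappa+(\kappa^2+\frac12)q$. Together with \eqref{ambient} this gives
\begin{equation}\label{cV}
\D c=c,\qquad \D V=(\kappa^2+\tfrac12)V .
\end{equation}
On a closed curve $\oint(1+\kappa q)\,ds=0$ by \eqref{frenet}. The length $L$ of $\gamma_\tau$ therefore satisfies
\begin{equation}\label{Ltau}
L_\tau=\oint(\tfrac12-\kappa^2)\,ds=-\oint\kappa V\,ds .
\end{equation}
Huisken's monotonicity formula \cite{Hu} reads
\begin{equation}\label{huisken}
\frac{d}{d\tau}\oint e^{-r^2/4}\,ds=-\oint V^2e^{-r^2/4}\,ds .
\end{equation}
Finally, on a closed embedded curve enclosing area $A$,
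\begin{equation}\label{period}
\oint V\,ds=2\pi-A .
\end{equation}

The next lemma is the rescaled form of the heat equation from \cite{Ne} mentioned in the introduction.

\begin{lemma}\label{potential}
Let $\gamma_{\tau_0}$ be a smooth closed embedded curve enclosing area $2\pi$. Then the solution of \eqref{rcsf} starting from it exists, and encloses area $2\pi$, for all $\tau\geq\tau_0$. There is a smooth single-valued function $\beta$ on this solution with
\[
\beta_s=V,\qquad \D\beta=\beta ,
\]
and its value at one point of $\gamma_{\tau_0}$ may be prescribed.
\end{lemma}

\begin{proof}
By (A), the corresponding solution of \eqref{csf} encloses area $-2\pi t$ and exists until $t=0$. This proves the first statement. By \eqref{period}, $V$ has a smooth single-valued primitive $\beta$. Equations \eqref{comm} and \eqref{cV} give $(\D\beta-\beta)_s=0$, so $\D\beta-\beta$ depends only on $\tau$. We remove it by adding to $\beta$ the solution of a linear ordinary differential equation in $\tau$, whose initial value is free.
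\end{proof}

\subsection{Non-Round Solutions are Long}

The lower bound comes from the fact that an inflection point forces a definite rate of decrease in \eqref{huisken}.

\begin{lemma}\label{inflection}
Given $K$ and $K'$, there is a $\delta_0>0$ with the following property. If a closed embedded curve satisfies $r\leq2K$, $|\kappa|\leq K$ and $|\kappa_s|\leq K'$, and if $\kappa$ vanishes somewhere, then $\oint V^2ds\geq\delta_0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such curves with $\oint V^2ds\to0$. Their lengths are at least $2\pi/K$, and $V_s$ is uniformly bounded. Hence $V\to0$ uniformly. Parametrize each curve periodically by arclength, starting from a zero of $\kappa$. A subsequence converges in $C^2_{loc}$ to a bounded unit speed curve $x:\R\to\R^2$ with $\kappa=-q/2$ and $q(0)=0$. On the limit $q_s=pq/2$ by \eqref{frenet}, so $q$ and $\kappa$ vanish identically. The limit is then a complete straight line, which is not bounded.
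\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Translate the solution so that it shrinks to the origin. Integrating \eqref{typeI} from $t$ to $0$ gives $|X|\leq2K\sqrt{-t}$. Thus $r\leq2K$ and $|\kappa|\leq K$ on $\gamma_\tau$, and (B) gives $|\kappa_s|\leq K'(K)$.

If $\gamma_\tau$ were convex for a sequence of times tending to $-\infty$, it would be convex at all times by (A), and the solution would be a circle by (C). So $\kappa$ has a zero for all sufficiently negative $\tau$. At these times Lemma \ref{inflection} and \eqref{huisken} show that $\oint e^{-r^2/4}ds$ decreases at a rate of at least $\delta=\delta_0e^{-K^2}$. It follows that
\[
\liminf_{\tau\to-\infty}\frac{L(\tau)}{|\tau|}\geq\liminf_{\tau\to-\infty}\frac1{|\tau|}\oint e^{-r^2/4}\,ds\geq\delta .
\]
Since $\Len(\Gamma_t)=\sqrt{-t}\,L(\tau)$, this is the assertion.
\end{proof}

\section{Preliminaries for the Construction}\label{prelim}

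From now on we fix $\omega\geq1000$ and put
\begin{equation}\label{mu}
\mu=\omega-\sqrt{\omega^2-2},\qquad \sigma=\tfrac12\mu^2,\qquad E(\tau)=e^{\mu\omega\tau}=e^{(1+\sigma)\tau}.
\end{equation}
The last equality holds because $\mu^2-2\omega\mu+2=0$. The error made in gluing at time $\tau$ will be of size $E(\tau)$. What matters is that $e^{-\tau}E(\tau)$ is integrable at $-\infty$.

We also fix smooth functions $\chi:\R\to[-1,1]$ and $\eta:\R\to[0,1]$ such that
\[
\chi=1\text{ on }(-\infty,-1],\qquad \chi=-1\text{ on }[1,\infty),\qquad \eta=1\text{ on }[-1,1],\qquad \operatorname{supp}\eta\subset[-2,2].
\]
On a curve, $\chi$ and $\eta$ stand for $\chi(\theta)$ and $\eta(\theta)$. Constants denoted by $C$, and those implicit in $O(\cdot)$, depend only on $\omega$ and on these two functions.

\subsection{Rotating Spirals}

Rotation with angular velocity $\omega$ has normal velocity $\omega\,ix\cdot N=\omega p$. Therefore a curve $S$ satisfying
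\begin{equation}\label{soliton}
V=\omega p
\end{equation}
gives a solution $e^{i\omega\tau}S$ of \eqref{rcsf}, up to reparametrization. Its mirror image satisfies $V=-\omega p$ and rotates in the opposite direction. Equation \eqref{soliton} is a second order ordinary differential equation for the curve, and it does not depend on the orientation.

For $\rho>0$, let $S_\rho$ be the complete solution of \eqref{soliton} which passes through the point $(\rho,0)$ with vertical tangent. We call this point the \emph{tip}, and we take $\theta=0$ there. These curves are among those described in \cite{Ha}. We need the following quantitative facts, which are proved in section \ref{appendix}.

\begin{lemma}\label{spiral}
Let $\rho\in\{\frac14,\frac12,2,\sqrt5\}$. The tip divides $S_\rho$ into two arms, which can be numbered so that the following hold.
\begin{enumerate}
\item[(i)] The $j$-th arm is a smooth graph $\theta=\Theta^\rho_j(r)$ over the open interval with endpoints $\rho$ and $\sqrt2$.
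\item[(ii)] As $r\to\sqrt2$ along the $j$-th arm, $\theta$ eventually increases to $+\infty$, and there is an $a^\rho_j>0$ such that
\[
|c|\,e^{\mu\theta}\to a^\rho_j,\qquad \frac{c_\theta}{c}\to-\mu,\qquad c_{\theta\theta}=O(|c|),\qquad \Big|\frac{ds}{d\theta}\Big|=\sqrt2+O(|c|).
\]
\item[(iii)] The difference $\Theta^\rho_1-\Theta^\rho_2$ takes its values in $(0,2\pi)$. Its limit $\mu^{-1}\log(a^\rho_1/a^\rho_2)$ as $r\to\sqrt2$ also lies in $(0,2\pi)$.
\end{enumerate}
\end{lemma}

By (i) and (iii), $S_\rho$ is embedded. By (i) and (ii),
\begin{equation}\label{comparable}
C^{-1}\leq|c|\,e^{\mu\theta}\leq C\qquad\text{on all of }S_\rho .
\end{equation}
The spirals $S_2$ and $S_{1/2}$ are the pieces to be glued. The other two will serve as barriers.

\subsection{Joining Two Spirals into a Closed Curve}

On a curve which avoids the origin and carries a single-valued polar angle, we define the \emph{defect}
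\begin{equation}\label{defect}
u=V-\frac\omega2(\chi c)_s .
\end{equation}
It equals $V-\omega p$ where $\theta\leq-1$, and $V+\omega p$ where $\theta\geq1$.

\begin{lemma}\label{initial}
Let $\tau_0$ be sufficiently negative, and put $E_0=E(\tau_0)$. There is a smooth closed embedded curve $\gamma_{\tau_0}$ which encloses area $2\pi$, avoids the origin, and carries a single-valued polar angle $\theta$, such that
\begin{enumerate}
\item[(a)] $|u|\leq CE_0$ and $|\max r-2|+|\min r-\frac12|\leq CE_0$;
\item[(b)] $-CE_0e^{\mu\theta}\leq c\leq CE_0e^{-\mu\theta}$;
\item[(c)] $L=4\sqrt2\,\omega|\tau_0|+O(1)$, and $\theta$ vanishes at exactly two points.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $y=c/E_0$ as a radial coordinate. For $j=1,2$ consider the graphs
\begin{equation}\label{pieces}
\theta=\Theta^2_j(r)+\omega\tau_0\quad(y>0),\qquad\qquad \theta=-\Theta^{1/2}_{3-j}(r)-\omega\tau_0\quad(y<0).
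\end{equation}
They are the arms of a rotated copy of $S_2$ and of a rotated mirror image of $S_{1/2}$. By Lemma \ref{spiral}(ii), as $\tau_0\to-\infty$ these functions of $y$ converge to
\begin{equation}\label{logs}
-\mu^{-1}\log\big(y/a^2_j\big)\quad(y>0),\qquad\qquad \mu^{-1}\log\big(|y|/a^{1/2}_{3-j}\big)\quad(y<0).
\end{equation}
Here the superscripts are the values of $\rho$. The convergence is in $C^1$, with bounded second derivatives, on compact subsets of $\{y\neq0\}$. By \eqref{comparable},
\begin{equation}\label{ysize}
C^{-1}\leq ye^{\mu\theta}\leq C\quad(y>0),\qquad\qquad C^{-1}\leq|y|e^{-\mu\theta}\leq C\quad(y<0)
\end{equation}
on the graphs \eqref{pieces} and \eqref{logs}. Hence, if $Y$ is large, then $\theta\leq-1$ for $y\geq Y$ and $\theta\geq1$ for $y\leq-Y$ on all these graphs.

For a large $Y$, independent of $\tau_0$, there are smooth functions $\Psi_1,\Psi_2$ on $\R$ which agree with \eqref{logs} for $|y|\geq Y$ and satisfy
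\[
\Psi_j'<0,\qquad 0<\Psi_1-\Psi_2<2\pi .
\]
Indeed, on each half-line the difference of the two functions \eqref{logs} is a constant in $(0,2\pi)$, by Lemma \ref{spiral}(iii). Let $\Delta$ be a smooth monotone function which equals these constants for $y\geq1$ and $y\leq-1$ respectively. The prescribed drop $\Psi_2(-Y)-\Psi_2(Y)$ tends to infinity with $Y$. We can therefore choose $\Psi_2$ with $\Psi_2'<0$ everywhere and $\Psi_2'<-\max|\Delta'|$ on $[-1,1]$. Then we put $\Psi_1=\Psi_2+\Delta$.

Now use $\Psi_j$ for $|y|\leq Y$ and \eqref{pieces} for $|y|\geq2Y$. In between, take convex combinations given by a fixed cutoff function of $y$, the same for $j=1$ and $j=2$. We obtain two graphs over $\frac12<r<2$ whose difference lies in $(0,2\pi)$, and which join smoothly at the two tips. They form a smooth closed embedded curve with a single-valued polar angle, and this angle vanishes exactly once on each graph. Lemma \ref{spiral}(ii) shows that each of the four arcs in $\{|y|\geq 2Y\}$ has length $\sqrt2\,\omega|\tau_0|+O(1)$.

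On $\{|y|\geq2Y\}$ the defect vanishes. For $\tau_0$ sufficiently negative, the rest of the curve consists of two graphs $c=E_0g_j(\theta)$ over bounded intervals, with $g_j$ bounded in $C^2$. This part has bounded length. Since $V=0$ on the circle $c=0$, we have $u=O(E_0)$ there. By \eqref{period} and \eqref{defect}, the enclosed area satisfies $2\pi-A=\oint u\,ds=O(E_0)$.

Finally, we dilate the curve by a factor $1+O(E_0)$ to make the area equal to $2\pi$. This leaves $\theta$ unchanged. It changes $r$, $c$ and $u$ by $O(E_0)$, because $r$, $1/r$ and $\kappa$ are bounded. Thus (a) and (c) hold. The upper bound in (b) follows from \eqref{ysize} on the outer spiral, where $\theta\leq0$, and it is clear on the middle part, where $\theta$ and $y$ are bounded. On the inner spiral \eqref{ysize} gives $c\leq E_0(C-C^{-1}e^{\mu\theta})\leq C^3E_0e^{-\mu\theta}$. The lower bound is proved in the same way.
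\end{proof}

\section{Uniform Control of the Curvature}\label{estimates}

Let $\gamma_\tau$, $\tau\geq\tau_0$, be the solution of \eqref{rcsf} which starts from the curve of Lemma \ref{initial}. We show that its defect remains small up to a time which does not depend on $\tau_0$.

\begin{proposition}\label{apriori}
There are $\tau_1<0$ and $C$, independent of $\tau_0$, such that the following holds for all sufficiently negative $\tau_0$. For $\tau_0\leq\tau\leq\tau_1$ we have $\frac13\leq r\leq\frac{21}{10}$ and $|\kappa|\leq C$ on $\gamma_\tau$, and
\begin{gather}
-CE(\tau)e^{\mu\theta}\leq c\leq CE(\tau)e^{-\mu\theta},\label{barrier}\\
|V-\omega\chi p|\leq Ce^\tau,\label{almost}\\
|\max r-2|+|\min r-\tfrac12|\leq Ce^\tau .\label{radii}
\end{gather}
\end{proposition}

\begin{proof}
Let $[\tau_0,\tau_*]$, with $\tau_*\leq0$, be any interval on which
\begin{equation}\label{boot}
\tfrac13\leq r\leq\tfrac{21}{10},\qquad |u|\leq1 .
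\end{equation}
The polar angle is continued from $\gamma_{\tau_0}$ and remains single-valued. By \eqref{defect} and \eqref{boot} we have $|\kappa|\leq C$. We prove the three estimates on this interval, with constants independent of $\tau_0$ and $\tau_*$, and then show that \eqref{boot} persists.

\medskip
\noindent\emph{Step 1. The barriers.}
On the universal cover of the annulus $\sqrt2<r<\sqrt5$, let
\[
\Phi=\theta-\Theta_1^{\sqrt5}(r)-\omega\tau .
\]
The gradient of $\Phi$ does not vanish, and its level sets move by the rescaled flow. This means that the right side of \eqref{ambient} is zero whenever $T\perp\nabla\Phi$. Thus $\D\Phi=0$ at every critical point of $\Phi$ on $\gamma_\tau\cap\{c>0\}$. Also $\Phi\to-\infty$ as $c\downarrow0$. For $\epsilon>0$, the function $\Phi-\epsilon(\tau-\tau_0)$ therefore cannot reach a value above its initial maximum for a first time. Hence $\Phi$ is bounded above by its initial maximum.

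By \eqref{comparable}, $\Phi=\theta+\mu^{-1}\log c-\omega\tau+O(1)$. Lemma \ref{initial}(b) says that $\Phi\leq C$ at time $\tau_0$, and the upper bound in \eqref{barrier} follows. For the lower bound we argue in the same way with $-\theta-\Theta_1^{1/4}(r)-\omega\tau$ on $\frac14<r<\sqrt2$. In particular, writing $E=E(\tau)$,
\begin{equation}\label{middle}
|c|\leq CE\leq Ce^\tau\qquad\text{where }|\theta|\leq2 .
\end{equation}

By \eqref{ambient} and \eqref{boot}, the functions $\chi_s$, $\eta_s$, $\D\chi$ and $\D(\eta^2)$ are bounded. Since $\kappa$ is bounded, so are $\chi_{ss}$ and $(\D\chi)_s$. From $\D c=c$ we obtain
\[
\D(\eta^2c^2)=2\eta^2c^2-2\eta^2c_s^2+c^2\D(\eta^2)-8\eta\eta_sc\,c_s .
\]
Young's inequality and \eqref{middle} then give
\begin{equation}\label{goodterm}
\D(\eta^2c^2)\leq-\eta^2c_s^2+CE^2 .
\end{equation}

\medskip
\noindent\emph{Step 2. A potential for the defect.}
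With $\beta$ as in Lemma \ref{potential}, put
\[
w=\beta-\frac\omega2\chi c .
\]
We choose $\beta$ so that $w$ vanishes at some point of $\gamma_{\tau_0}$. Then $w_s=u$, and Lemma \ref{initial} gives $|w|\leq C|\tau_0|E_0$ at time $\tau_0$. Since $\beta$ and $c$ solve the same linear equation,
\begin{equation}\label{weq}
\D w=w+f,\qquad f=-\frac\omega2c\,\D\chi+\omega\chi_sc_s .
\end{equation}
The function $f$ is supported in $\{|\theta|\leq1\}$, where $\eta=1$. By \eqref{middle},
\begin{equation}\label{fbound}
|f|\leq CE+C\eta|c_s|\leq C'E+E^{-1}\eta^2c_s^2 .
\end{equation}
Consider $G=\pm w+E^{-1}\eta^2c^2$. The factor $E^{-1}$ decreases in $\tau$, so \eqref{goodterm}, \eqref{weq} and \eqref{fbound} give $\D G\leq\pm w+CE\leq G+CE$. By \eqref{mu}, this says that
\[
\D(e^{-\tau}G)\leq Ce^{\sigma\tau}.
\]
At time $\tau_0$ we have $e^{-\tau_0}G\leq C|\tau_0|e^{\sigma\tau_0}\leq C$. Since $\sigma>0$, the maximum principle gives $e^{-\tau}G\leq C$ on $[\tau_0,\tau_*]$. Therefore
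\begin{equation}\label{wbound}
|w|\leq Ce^\tau .
\end{equation}

\medskip
\noindent\emph{Step 3. The defect.}
By \eqref{comm} and \eqref{weq},
\[
\D u=(\kappa^2+\tfrac12)u+f_s,\qquad |f_s|\leq C\eta\,(|c|+|c_s|+|c_{ss}|).
\]
Equations \eqref{css} and \eqref{defect} give $|c_{ss}|\leq C(|c|+|c_s|+|u|)$. Using \eqref{middle}, we conclude that
\[
\D(u^2)\leq C\,(u^2+\eta^2c_s^2+e^{2\tau}).
\]
On the other hand, \eqref{weq}, the first inequality in \eqref{fbound}, and \eqref{wbound} give
\[
\D(w^2)=2w^2+2wf-2u^2\leq-2u^2+C\,(\eta^2c_s^2+e^{2\tau}).
\]
We combine these two inequalities with \eqref{goodterm}. If first $K_1$ and then $K_2$ is chosen large enough, the function
\[
H=u^2+K_1w^2+K_2\eta^2c^2
\]
satisfies $\D H\leq Ce^{2\tau}$. At time $\tau_0$ we have $H\leq Ce^{2\tau_0}$. The maximum principle gives $H\leq Ce^{2\tau}$, and so
\begin{equation}\label{ubound}
|u|\leq Ce^\tau .
\end{equation}
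Since $V-\omega\chi p=u+\frac\omega2\chi_sc$, estimate \eqref{almost} follows from \eqref{ubound} and \eqref{middle}.

\medskip
\noindent\emph{Step 4. The extreme radii.}
By \eqref{rcsf}, $(r^2)_\tau=2qV+p^2$. At a maximum or minimum of $r$ we have $p=0$, and then $|(r^2)_\tau|\leq Ce^\tau$ by \eqref{almost}. The locally Lipschitz functions $\max r^2$ and $\min r^2$ thus have derivatives bounded by $Ce^\tau$ almost everywhere. Together with Lemma \ref{initial}(a), this proves \eqref{radii}.

Finally, choose $\tau_1<0$ so that $Ce^{\tau_1}\leq\frac1{20}$ for the constants in \eqref{radii} and \eqref{ubound}. The inequalities \eqref{boot} hold strictly at time $\tau_0$. By what we have proved, they hold strictly on every interval $[\tau_0,\tau_*]\subset[\tau_0,\tau_1]$ on which they hold. By continuity they hold on all of $[\tau_0,\tau_1]$.
\end{proof}

\section{Length, Embeddedness and Backward Limits}\label{geometric}

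In this section we let $\tau_0\to-\infty$. The limit will be a closed curve only if the lengths remain bounded at each fixed time, and the next lemma provides this bound.

\begin{lemma}\label{length}
After decreasing $\tau_1$ if necessary, independently of $\tau_0$, we have
\[
\big|L(\tau)-4\sqrt2\,\omega|\tau|\big|\leq C\qquad\text{for }\tau_0\leq\tau\leq\tau_1 .
\]
\end{lemma}

\begin{proof}
Consider a point with $|\theta|\leq1$. Since $|\theta_s|\leq3$, estimate \eqref{middle} holds within arclength $\frac13$ of it. Also $|c_{ss}|\leq C$. Taylor's formula with step $e^{\tau/2}$ gives $|p|\leq Ce^{\tau/2}$ at this point. Hence
\[
q^2=2+c-p^2=2+O(e^\tau)\qquad\text{where }|\theta|\leq1 .
\]
If $\tau_1$ is sufficiently negative, \eqref{frenet} shows that $\theta_s\neq0$ on this set. The number of zeros of $\theta$ is then constant in time, and it equals two by Lemma \ref{initial}(c). So $\{|\theta|\leq1\}$ consists of two arcs, each of which is mapped monotonically onto $[-1,1]$ by $\theta$.

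By \eqref{Ltau}, \eqref{almost} and \eqref{frenet},
\[
L_\tau=\omega\oint\chi q_s\,ds+O(e^\tau L)=\omega\oint\chi'(\theta)\,|q|\,|\theta_s|\,ds+O(e^\tau L).
\]
Here we integrated by parts and used $q\theta_s\leq0$. Each of the two arcs contributes $-2\sqrt2+O(e^\tau)$ to the last integral. Thus $\ell=L+4\sqrt2\,\omega\tau$ satisfies
\[
|\ell_\tau|\leq Ce^\tau(1+|\tau|+|\ell|).
\]
We have $|\ell(\tau_0)|\leq C$ by Lemma \ref{initial}(c), and Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a sequence of starting times $\tau_0\to-\infty$. On each compact subinterval of $(-\infty,\tau_1]$, the corresponding solutions have uniformly bounded position, length and curvature, and their lengths are bounded below. By (B), all derivatives of the curvature are bounded as well. A subsequence therefore converges smoothly, after reparametrization, to a solution $\gamma_\tau$ of \eqref{rcsf} on $(-\infty,\tau_1]$. The limit consists of closed immersed curves with total curvature $2\pi$ and signed area $2\pi$. The polar angles converge too, because each of them has a zero. The estimates of Proposition \ref{apriori} and Lemma \ref{length} hold for the limit.

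We check that $\gamma_\tau$ is embedded. Suppose that two of its arcs pass through the same point. They are limits of disjoint arcs, so they are tangent there. In a small backward space-time neighbourhood of the point they are then graphs over a common line, and these graphs are ordered. By the strong maximum principle the two arcs coincide near the point. It follows that the image of $\gamma_\tau$ is an embedded closed curve, and that $\gamma_\tau$ covers it. The total curvature is $2\pi$, so the covering has degree one.

Undoing the rescaling, we obtain a closed embedded solution $\Gamma_t$ of \eqref{csf} for $t\leq-e^{-\tau_1}$. It encloses area $-2\pi t$ and satisfies $|k|\leq C/\sqrt{-t}$. By (A) it continues until $t=0$, where it shrinks to a point, and $|k|\sqrt{-t}$ remains bounded. It is thus a Type I ancient solution in the sense of Definition \ref{def}.

Statement (i) is Lemma \ref{length}. The first part of (ii) is \eqref{radii}. The entropy of $\Gamma_t$ is at least $(4\pi)^{-1/2}\oint_{\gamma_\tau}e^{-r^2/4}ds$, which tends to infinity because $r$ is bounded and $L\to\infty$.

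It remains to prove (iii). At a point where $r$ is largest we have $p=0$ and $c\to2$. By \eqref{barrier}, $\theta\leq\omega\tau+C$ at this point. Since $|\theta_s|\leq3$, we have $\chi=1$ on any arc of fixed length around it once $\tau$ is sufficiently negative. On such an arc \eqref{almost} reads $\kappa=\omega p-\frac12q+O(e^\tau)$. Rotate the point to the positive real axis. By continuous dependence for ordinary differential equations, the arcs converge in $C^2$ to the corresponding arc of $S_2$. At a point where $r$ is smallest the same argument gives $\chi=-1$, and the limit is the mirror image of $S_{1/2}$. On these two spirals $V=\pm\omega p$ does not vanish identically, so neither is a self-shrinker.
\end{proof}

\section{Appendix: The Rotating Spirals}\label{appendix}

In this appendix we prove Lemma \ref{spiral}. Let $\varepsilon=\pm1$ be the sign of $\rho^2-2$, and put $b=\varepsilon c$. The value of $b$ at the tip is $b_0=|\rho^2-2|\in[\frac74,3]$. As long as $0<b\leq b_0$, the radius lies between $\rho$ and $\sqrt2$, so that
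\[
\tfrac1{16}\leq r^2\leq5 .
\]
Parametrize each arm by arclength from the tip, and write $T=ie^{i\theta}e^{i\varepsilon\alpha}$. Then $p=-\varepsilon r\sin\alpha$, $q=-r\cos\alpha$ and $\kappa=\theta_s+\varepsilon\alpha_s$. Equation \eqref{soliton} becomes
\begin{equation}\label{ode}
b_s=-2r\sin\alpha,\qquad \alpha_s=-\omega r\sin\alpha+\frac{b\cos\alpha}{2r},\qquad \theta_s=\frac{\cos\alpha}{r}.
\end{equation}
The first arm starts at $\alpha=0$ and the second at $\alpha=\pi$. When $b>0$, we have $\alpha_s>0$ at $\alpha=0$ and $\alpha_s<0$ at $\alpha=\pi$. Hence, for $s>0$ and as long as $b$ stays positive, $0<\alpha<\pi$ and $b_s<0$. We shall use the inequality $\alpha\cos\alpha\leq\sin\alpha$, which holds on $[0,\pi]$.

\begin{proof}[Proof of (i)]
Let $16/\omega\leq m\leq\frac12$. At a point where $\alpha=mb>0$,
\[
(\alpha-mb)_s=-(\omega-2m)r\sin\alpha+\frac{\alpha\cos\alpha}{2mr}\leq\frac{\sin\alpha}{2mr}\big(1-2m(\omega-2m)r^2\big)<0 .
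\]
In the sector $0\leq\alpha\leq mb$ we also have $b_s\geq-rb$, so $b$ cannot reach zero there. This sector is therefore forward invariant. In particular, the first arm satisfies
\begin{equation}\label{arm1}
0<\alpha\leq16b/\omega\qquad\text{for all }s>0 .
\end{equation}

The second arm starts in the region $\alpha\geq b/2$. There $b\cos\alpha\leq2\sin\alpha$, and so
\[
\alpha_s\leq-\Big(\omega r-\frac1r\Big)\sin\alpha\leq-\frac\omega2r\sin\alpha=\frac\omega4b_s .
\]
Thus $b\geq b_1$ while the arm remains in this region, where
\[
b_1=b_0-\frac{4\pi}\omega>\frac32 .
\]
On the compact set $\{b_1\leq b\leq b_0,\ b/2\leq\alpha\leq\pi\}$ the derivative $\alpha_s$ is strictly negative. The second arm therefore enters the sector $\alpha\leq b/2$ after finite length, at a value $b\geq b_1$, and remains there.

In this sector $\alpha\leq\frac32<\frac\pi2$. So $\theta_s$ is bounded below by a positive constant, and we may use $\theta$ as the parameter. With $z=\alpha/b\in(0,\frac12]$, system \eqref{ode} gives
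\begin{equation}\label{zeq}
(\log b)_\theta=-\frac{2r^2\tan\alpha}{b},\qquad z_\theta=\frac12-(\omega-2z)\frac{r^2\tan\alpha}{b}.
\end{equation}
The quotient $r^2\tan\alpha/b$ lies between $z/16$ and $Cz$. The second equation shows that $z$ is eventually bounded below by a positive constant. The first then shows that $b\to0$ exponentially in $\theta$. Since $b_s<0$ on each arm, (i) follows.
\end{proof}

\begin{proof}[Proof of (ii)]
As $b\to0$ we have $r^2\tan\alpha/b=2z+O(b)$. Put $\mu_+=\omega+\sqrt{\omega^2-2}$. Then \eqref{zeq} becomes
\[
(\log b)_\theta=-4z+O(b),\qquad z_\theta=\tfrac12-2\omega z+4z^2+O(b)=4\Big(z-\frac\mu4\Big)\Big(z-\frac{\mu_+}4\Big)+O(b).
\]
Since $z-\mu_+/4\leq-1$ and $b$ decays exponentially, $z$ converges exponentially to $\mu/4$. Hence $(\log b)_\theta+\mu$ decays exponentially, which proves the first two assertions. The other two follow from $\alpha=O(b)$ and the identities
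\[
b_\theta=-2r^2\tan\alpha,\qquad \alpha_\theta=-\omega r^2\tan\alpha+\frac b2,\qquad \frac{ds}{d\theta}=\frac r{\cos\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iii)]
We use $b\in(0,b_0)$ as a common parameter on the two arms. By \eqref{ode},
\[
\frac{d\alpha}{db}=\frac\omega2-\frac{b\cot\alpha}{4r^2},\qquad \frac{d\theta}{db}=-\frac{\cot\alpha}{2r^2}.
\]
Let $\alpha_j(b)$ be the value of $\alpha$ on the $j$-th arm, and put $h=\alpha_2-\alpha_1$ and $D=\Theta^\rho_1-\Theta^\rho_2$. As $b\to b_0$ we have $h\to\pi$ and $D\to0$. By uniqueness for the first equation, $0<h<\pi$ throughout. Subtracting the equations for the two arms, we find
\begin{equation}\label{hD}
\frac{dh}{db}=\frac{b\sin h}{4r^2\sin\alpha_1\sin\alpha_2}>0,\qquad \frac{dD}{db}=-\frac2b\,\frac{dh}{db}.
\end{equation}
So $D$ is positive and increases as $b$ decreases. It remains to show that $D(0+)<2\pi$.

For $b\leq b_1$ we have $h\leq\alpha_2\leq b/2\leq\frac32$, and hence $\sin h\geq h/2$. By \eqref{arm1} and \eqref{hD},
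\[
\frac{dh}{db}\geq\frac{b\,(h/2)}{20\,(16b/\omega)\,(b/2)}=\frac{\omega}{320}\,\frac hb\geq\frac{3h}b .
\]
Thus $h\leq\pi(b/b_1)^3$ on $(0,b_1]$. Integrating the second equation in \eqref{hD} by parts, we obtain
\[
D(0+)=\frac{2\pi}{b_0}+\int_0^{b_0}\frac{2h}{b^2}\,db\leq\frac{2\pi}{b_0}+\frac\pi{b_1}+\Big(\frac{2\pi}{b_1}-\frac{2\pi}{b_0}\Big)=\frac{3\pi}{b_1}<2\pi .
\]
The formula for the limit of $D$ follows from (ii).
\end{proof}

\section{Conclusions}\label{conc}

We have shown that Type I curvature decay does not characterize the shrinking circle among closed embedded ancient solutions of the curve shortening flow. It implies neither finite entropy nor self-shrinking backward limits. We have also identified $\sqrt{-t}\log(-t)$ as the least possible order of the length of a non-round solution.

Two questions are left open. The constant $\delta$ in Theorem \ref{gap} depends on $K$, and we do not know whether it can be taken to be absolute. In the other direction, \eqref{typeI} only implies that the length is $O((-t)^{K^2})$ as $t\to-\infty$. We do not know whether the entropy of a Type I ancient solution can grow like a positive power of $-t$.

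\end{document}
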